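\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rw}{\varrho_{\mathrm{rw}}}
\newcommand{\nn}[1]{\lVert #1\rVert_{L^2}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Quantum Diffusion for Band Matrices\\ via Self-Avoiding Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Erd\H os and Knowles that a $d$-dimensional random band matrix of band width $W$ generates a diffusive quantum evolution for times $t \ll W^{d/3}$. We construct an approximate solution of the Schr\"odinger equation from self-avoiding paths, and bound its error using only orthogonality and unitarity. The proof covers real and complex entries and general band shapes, and is uniform in the size of the matrix. The entries need only be independent and centred, with bounded normalized fourth moments. Adding a standard random walk estimate extends the result to $t \ll W^{2/5}$ for $d = 1$ and to $t \ll W^{d/2}$ for $d \geq 2$.
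\end{abstract}

\section{Introduction}

Erd\H os and Knowles proved in \cite{EK2} that a quantum particle whose Hamiltonian $H$ is a random band matrix spreads diffusively up to times $W^{d\kappa}$, for any $\kappa < 1/3$. Here $W$ is the band width and $d$ the dimension. They had previously treated entries of constant modulus in \cite{EK1}. Both proofs expand $\ee^{-\ii tH/2}$ exactly in Chebyshev polynomials of $H$, rewrite these in terms of nonbacktracking paths, and estimate all of the resulting graphs. For general entries this requires several truncations and a long combinatorial analysis.

The purpose of this paper is to prove the main theorem of \cite{EK2} without such an expansion. Instead we write down an approximate solution of the Schr\"odinger equation,
\begin{equation} \label{ansatz}
\Psi(t) \;:=\; \sum_{n \geq 0} \alpha_n(t)\, \psi_n\,.
\end{equation}
The $\alpha_n(t)$ are the Chebyshev coefficients used in \cite{EK1,EK2}, and $\psi_n$ is the sum of the amplitudes of all \emph{self-avoiding} paths of $n$ steps from the origin. Such a path is determined by its set of edges, so that different paths have exactly orthogonal amplitudes. The mean density of $\Psi(t)$ can therefore be read off at once. For the same reason it is easy to bound the error in the recursion $H\psi_n \approx \psi_{n+1} + \psi_{n-1}$: its mean square is $O(nW^{-d})$. Since $n$ is typically of order $t$, unitarity shows that $\Psi(t)$ is within $O(t^{3/2}W^{-d/2})$ of the true solution. This is small when $t \ll W^{d/3}$. Paths with more than one self-intersection never appear, and no bound on the norm or the resolvent of $H$ is needed.

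The ingredients have the following origins. The link between Chebyshev polynomials and nonbacktracking paths was developed for random matrices by Bai and Yin \cite{BY} and by Feldheim and Sodin \cite{FS,So}. The random walk with $n$ steps weighted by $|\alpha_n(t)|^2$, and its scaling limit, were identified in \cite{EK1}; we reprove what we need about them. Controlling a Duhamel remainder by unitarity is standard, see e.g.\ \cite{EY}. The orthogonality of products over distinct edge sets is central to the work of Aizenman, Lebowitz, and Ruelle on spin glasses \cite{ALR}, and sums over self-avoiding paths are a familiar tool in statistical inference \cite{Ma,DHS}. The closest precedent known to us is the paper of Brennecke, Schertzer, Xu, and Yau \cite{BSXY}. For a GOE matrix $H$ and fixed $\beta < 1$, they show that a sum over self-avoiding paths approximately inverts $1 + \beta^2 - \beta H$, and they bound the error in mean square. This is a generating function version, away from the spectrum, of the recursion above. Our contribution is to use the recursion for long paths, as an ansatz for the time evolution.

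Later work on diffusion for band matrices has mostly concerned the resolvent in the bulk of the spectrum \cite{EKYY,HM,YY,ER,DYYY}. It reaches spectral scales that correspond to much longer times than ours, by considerably heavier methods. For instance, the short proof of the diffusion profile by He and Marcozzi \cite{HM} takes the local semicircle law as an input, uses cumulant expansions, and assumes that the size of the matrix is polynomial in $W$.

We define the model in Section \ref{sec:setup} and state the results in Section \ref{sec:results}. Section \ref{sec:alpha} collects the properties of $\alpha_n(t)$. Section \ref{sec:paths} is the core of the paper, and compares the quantum evolution with a random walk. A central limit theorem then completes the proof in Section \ref{sec:limit}. Section \ref{sec:longer}, which is not needed for the main theorem, treats longer times.

\subsubsection*{Conventions}
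Positive constants $C, c$ may vary from line to line. They are independent of $W$, $N$, $t$, and of all summation indices. We write $\lVert\cdot\rVert$ for the $\ell^2$-norm and $\delta_x$ for the standard basis vectors. Random vectors carry the inner product $\E\langle u,v\rangle$ and the norm $\nn{u} := (\E\lVert u\rVert^2)^{1/2}$; their orthogonality always refers to this inner product.

\section{The setup} \label{sec:setup}

Fix $d \geq 1$. We identify the discrete torus of side length $N$ with
\begin{equation*}
\Lambda_N \;:=\; \bigl\{-\lfloor N/2\rfloor, \dots, N - 1 - \lfloor N/2\rfloor\bigr\}^d\,,
\end{equation*}
and write $[x]_N \in \Lambda_N$ for the representative of $x \in \Z^d$ modulo $N\Z^d$.

The shape of the band is a fixed probability density $f$ on $\R^d$, continuous almost everywhere, with mean zero and nonsingular covariance matrix $\Sigma$. We assume that
\begin{equation} \label{decay}
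\int \dd x \; \widetilde f(x)\,(1 + |x|^2) \;<\; \infty\,, \qquad \widetilde f(x) \;:=\; \sup_{|y - x| \leq 1} f(y)\,.
\end{equation}
Since $\widetilde f \geq f(y)$ on the unit ball around $y$, the function $f$ is bounded. For $1 \leq W \leq N$ set
\begin{equation*}
S_{xy} \;:=\; \frac{1}{M}\, f\biggl(\frac{[x - y]_N}{W}\biggr)\,, \qquad M \;:=\; \sum_{y \in \Lambda_N} f(y/W)\,.
\end{equation*}
These will be the variances of a Hermitian matrix, so that, as in \cite{EK2}, it is understood that $S_{xy} = S_{yx}$. Note that $\sum_y S_{xy} = 1$.

The band matrix is $H_{xy} := \sqrt{S_{xy}}\, A_{xy}$. Here $A$ is a Hermitian, possibly real, matrix whose entries are independent up to the constraint $A_{yx} = \overline{A_{xy}}$ and satisfy
\begin{equation} \label{moments}
\E A_{xy} \;=\; 0\,, \qquad \E |A_{xy}|^2 \;=\; 1\,, \qquad \E |A_{xy}|^4 \;\leq\; K
\end{equation}
for a fixed $K$. The entries may have different laws.

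\begin{remark}
Every model of \cite{EK2} is of this form. There the entries are symmetric with uniformly subexponential tails, which implies \eqref{moments}. The shape is required to satisfy $\int \dd x\, \widetilde f(x) |x|^{d + 2 + \eta} < \infty$ for some $\eta > 0$. This forces $f$ to be bounded, for the reason given above, and hence implies \eqref{decay}.
\end{remark}

\section{Results} \label{sec:results}

We study the mean position distribution of a particle started at the origin,
\begin{equation} \label{def rho}
\varrho(t,x) \;:=\; \E\, \bigl|\langle \delta_x, \ee^{-\ii tH/2}\delta_0\rangle\bigr|^2\,.
\end{equation}
The following is Theorem 3.1 of \cite{EK2}, under the weaker assumptions of Section \ref{sec:setup}.

\begin{theorem} \label{thm:main}
Fix $0 < \kappa < 1/3$, $T_0 > 0$, and a bounded continuous function $\varphi$ on $\R^d$. Then
\begin{equation} \label{main}
\lim_{W \to \infty} \sum_{x \in \Lambda_N} \varrho(W^{d\kappa}T, x)\, \varphi\biggl(\frac{x}{W^{1 + d\kappa/2}}\biggr) \;=\; \int \dd X\; L(T,X)\, \varphi(X)
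\end{equation}
uniformly in $N \geq W^{1 + d/6}$ and $0 \leq T \leq T_0$, where
\begin{equation*}
L(T,X) \;:=\; \int_0^1 \dd\lambda\; \frac{4}{\pi} \frac{\lambda^2}{\sqrt{1 - \lambda^2}}\; \frac{\exp\bigl(-X \cdot \Sigma^{-1} X/(2\lambda T)\bigr)}{(2\pi\lambda T)^{d/2}\sqrt{\det\Sigma}}
\end{equation*}
and $L(0,\cdot)$ is the point mass at the origin.
\end{theorem}

We deduce it from a quantitative estimate in which the geometry plays no role. Define
\begin{equation} \label{def alpha}
\alpha_n(t) \;:=\; \frac{1}{\pi}\int_{-\pi}^{\pi} \dd\theta\; \ee^{-\ii t\cos\theta} \sin\theta\, \sin\bigl((n+1)\theta\bigr)
\end{equation}
and
\begin{equation*}
\rw(t,x) \;:=\; \sum_{n \geq 0} |\alpha_n(t)|^2\, (S^n)_{0x}\,.
\end{equation*}
The weights $|\alpha_n(t)|^2$ sum to one (Lemma \ref{lem:alpha}). Thus $\rw(t,\cdot)$ is the law of the Markov chain with transition matrix $S$ after an independent random number of steps.

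\begin{theorem} \label{thm:comparison}
Let $H$ be a Hermitian matrix indexed by a finite set $\Lambda \ni 0$, with centred entries that are independent up to symmetry. Set $S_{xy} := \E|H_{xy}|^2$ and suppose that, for some $\epsilon > 0$ and all $x,y$,
\begin{equation} \label{general}
\sum_z S_{xz} \;=\; 1\,, \qquad \E|H_{xy}|^4 \;\leq\; \epsilon S_{xy} \;<\; \infty\,.
\end{equation}
Then for all $t \geq 0$ we have
\begin{equation*}
\sum_x \bigl|\varrho(t,x) - \rw(t,x)\bigr| \;\leq\; 8t\sqrt{\epsilon(1 + t)}\,.
\end{equation*}
\end{theorem}

For band matrices $\epsilon$ is of order $W^{-d}$. By using the geometry as well, we can go beyond the exponent $1/3$.

\begin{theorem} \label{thm:longer}
Let $0 < \kappa < 2/5$ if $d = 1$, and $0 < \kappa < 1/2$ if $d \geq 2$. For any fixed $\delta > 0$, the convergence \eqref{main} holds uniformly in $N \geq W^{1 + d\kappa/2 + \delta}$ and $0 \leq T \leq T_0$.
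\end{theorem}

\begin{remark}
As a by-product of its expansion, \cite{EK2} also obtains a bound on the largest eigenvalue of $H$. We neither use nor reprove that separate result.
\end{remark}

\section{The Chebyshev coefficients} \label{sec:alpha}

From \eqref{def alpha} and $2\cos\theta\sin k\theta = \sin(k-1)\theta + \sin(k+1)\theta$ we get, for $n \geq 0$,
\begin{equation} \label{ode}
2\ii\,\alpha_n' \;=\; \alpha_{n-1} + \alpha_{n+1}\,, \qquad \alpha_{-1} \;=\; 0\,, \qquad \alpha_n(0) \;=\; \delta_{n0}\,.
\end{equation}
From now on $\lambda$ denotes a random variable with density $\frac{4}{\pi}\lambda^2(1 - \lambda^2)^{-1/2}$ on $[0,1]$.

\begin{lemma} \label{lem:alpha}
For $t \geq 0$ the formula $\P(\nu_t = n) := |\alpha_n(t)|^2$ defines a probability distribution on $\{0,1,2,\dots\}$, with the following properties.
\begin{enumerate}
\item[(i)] $\E(\nu_t + 1) \leq 1 + t$.
\item[(ii)] If $\ell \to \infty$ and $t/\ell \to T_* \in [0,\infty)$, then $\nu_t/\ell \to \lambda T_*$ in distribution.
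\end{enumerate}
\end{lemma}

\begin{proof}
The smooth, odd, periodic function $F(\theta) := \ee^{-\ii t\cos\theta}\sin\theta$ has the Fourier series $\sum_{n \geq 0}\alpha_n(t)\sin((n+1)\theta)$. Parseval's identity for $F$ and $F'$ gives $\sum_n|\alpha_n(t)|^2 = 1$ and
\begin{equation*}
\E(\nu_t + 1)^2 \;=\; \frac{1}{\pi}\int_{-\pi}^{\pi}\dd\theta\;\bigl(\cos^2\theta + t^2\sin^4\theta\bigr) \;=\; 1 + \frac{3t^2}{4}\,,
\end{equation*}
which implies (i). For $u \in \R$, Parseval's identity also gives
\begin{equation*}
\E\cos\frac{u(\nu_t + 1)}{\ell} \;=\; \frac{1}{\pi}\int_{-\pi}^{\pi}\dd\theta\;\overline{F(\theta)}\,F(\theta + u/\ell)\,.
\end{equation*}
In the limit of (ii), the right-hand side tends by dominated convergence to
\begin{equation*}
\frac{1}{\pi}\int_{-\pi}^{\pi}\dd\theta\;\ee^{\ii uT_*\sin\theta}\sin^2\theta \;=\; \frac{4}{\pi}\int_0^{\pi/2}\dd\theta\;\cos(uT_*\sin\theta)\sin^2\theta \;=\; \E\cos(u\lambda T_*)\,.
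\end{equation*}
These cosine transforms are the characteristic functions of $\pm(\nu_t + 1)/\ell$ and $\pm\lambda T_*$, with independent fair signs. Now (ii) follows from L\'evy's continuity theorem upon taking absolute values.
\end{proof}

\section{The self-avoiding paths} \label{sec:paths}

In this section we prove Theorem \ref{thm:comparison}, and work under its assumptions. Note that $S_{xy}^2 \leq \E|H_{xy}|^4 \leq \epsilon S_{xy}$, so that $S_{xy} \leq \epsilon$.

\subsection{Derivation of the recursion}

Let $\cP_n$ be the set of sequences $\gamma = (x_0, \dots, x_n)$ of distinct points of $\Lambda$ with $x_0 = 0$. For $\gamma \in \cP_n$ we define
\begin{equation*}
H_\gamma \;:=\; \prod_{i = 1}^n H_{x_i x_{i-1}}\,, \qquad S_\gamma \;:=\; \prod_{i = 1}^n S_{x_{i-1} x_i} \;=\; \E|H_\gamma|^2\,, \qquad w_\gamma \;:=\; \sum_{j = 0}^n S_{x_n x_j}\,.
\end{equation*}
For the Markov chain with transition matrix $S$ started at $0$, the number $S_\gamma$ is the probability of following $\gamma$, and $w_\gamma$ is the conditional probability that the next step lands on $\gamma$. In particular $\sum_{\gamma \in \cP_n} S_\gamma \leq 1$ and $w_\gamma \leq \min\{1, (n+1)\epsilon\}$. The probability that the chain first intersects itself at step $n+1$ is
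\begin{equation} \label{def beta}
\beta_n \;:=\; \sum_{\gamma \in \cP_n} S_\gamma w_\gamma \;\leq\; (n+1)\epsilon\,.
\end{equation}

The vectors in the ansatz \eqref{ansatz} are
\begin{equation*}
\psi_n \;:=\; \sum_{\gamma \in \cP_n} H_\gamma\,\delta_{x_n}\,.
\end{equation*}
Thus $\psi_0 = \delta_0$, and $\psi_n = 0$ for $n \geq |\Lambda|$, so that \eqref{ansatz} is a finite sum. We set $\psi_{-1} := 0$ and $\beta_{-1} := 0$. Writing $\gamma^- := (x_0, \dots, x_{n-1})$, we define three remainders:
\begin{align*}
r_n^{(1)} &\;:=\; \sum_{\gamma \in \cP_n}\; \sum_{\substack{0 \leq j \leq n\\ j \neq n-1}} H_{x_j x_n} H_\gamma\,\delta_{x_j}\,,
\\
r_n^{(2)} &\;:=\; \sum_{\gamma \in \cP_n} \bigl(|H_{x_{n-1} x_n}|^2 - S_{x_{n-1} x_n}\bigr) H_{\gamma^-}\,\delta_{x_{n-1}}\,,
\\
r_n^{(3)} &\;:=\; -\sum_{\gamma \in \cP_{n-1}} w_\gamma H_\gamma\,\delta_{x_{n-1}}\,,
\end{align*}
with the convention $r_0^{(2)} = r_0^{(3)} = 0$.

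\begin{lemma} \label{lem:recursion}
For all $n \geq 0$ we have
\begin{equation*}
H\psi_n \;=\; \psi_{n+1} + \psi_{n-1} + r_n^{(1)} + r_n^{(2)} + r_n^{(3)}\,.
\end{equation*}
\end{lemma}

\begin{proof}
We split $H\psi_n = \sum_{\gamma \in \cP_n}\sum_y H_{y x_n} H_\gamma\,\delta_y$ according to the position of $y$. The terms with $y \notin \gamma$ give $\psi_{n+1}$. The terms with $y = x_j$ and $j \neq n-1$ give $r_n^{(1)}$. If $n \geq 1$ there remain the terms with $y = x_{n-1}$, which give
\begin{equation*}
\sum_{\gamma \in \cP_n} |H_{x_{n-1} x_n}|^2 H_{\gamma^-}\,\delta_{x_{n-1}} \;=\; r_n^{(2)} + \sum_{\gamma \in \cP_{n-1}}\biggl(\sum_{z \notin \gamma} S_{x_{n-1} z}\biggr) H_\gamma\,\delta_{x_{n-1}}\,.
\end{equation*}
The inner sum equals $1 - w_\gamma$, so that the last term is $\psi_{n-1} + r_n^{(3)}$.
\end{proof}

\subsection{Bound on the remainders}

An \emph{edge} is an unordered pair $e = \{x,y\}$ of points of $\Lambda$, where $x = y$ is allowed. Let $E$ be a set of edges. A \emph{monomial with support} $E$ is a random vector $v\prod_{e \in E}\xi_e$, where $v$ is deterministic and each $\xi_{\{x,y\}}$ is a centred, square integrable, scalar function of $H_{xy}$. Then
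\begin{equation} \label{orthogonality}
\text{monomials with different supports are orthogonal.}
\end{equation}
Indeed, their inner product factorizes over the edges by independence, and an edge that lies in exactly one of the two supports contributes a factor zero.

We write $E(\gamma)$ for the set of edges $\{x_{i-1}, x_i\}$ of $\gamma \in \cP_n$. It has $n$ elements, and it determines $\gamma$ because $\gamma$ starts at $0$ and is self-avoiding.

\begin{lemma} \label{lem:remainders}
For each $i = 1,2,3$, the vectors $r_n^{(i)}$, $n \geq 0$, are mutually orthogonal. Moreover,
\begin{equation*}
\nn{r_n^{(1)}}^2 \;\leq\; 2\beta_n\,, \qquad \nn{r_n^{(2)}}^2 \;\leq\; \epsilon\,, \qquad \nn{r_n^{(3)}}^2 \;\leq\; \beta_{n-1}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Consider the summand $(\gamma, j)$ of $r_n^{(1)}$. Since $j \neq n-1$, the edge $\{x_j, x_n\}$ is not in $E(\gamma)$. The summand is therefore a monomial with support $E(\gamma) \cup \{\{x_j, x_n\}\}$ and squared norm $S_\gamma S_{x_n x_j}$. This support is a lasso: it consists of a single cycle through $x_j, \dots, x_n$ (a loop if $j = n$), joined to $0$ by the path $x_0, \dots, x_j$. It determines $(\gamma, j)$ up to the direction in which the cycle is traversed. Hence at most two summands share a support. By \eqref{orthogonality} and $\nn{u + v}^2 \leq 2\nn{u}^2 + 2\nn{v}^2$ we get
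\begin{equation*}
\nn{r_n^{(1)}}^2 \;\leq\; 2\sum_{\gamma \in \cP_n}\sum_{j = 0}^n S_\gamma S_{x_n x_j} \;=\; 2\beta_n\,.
\end{equation*}

In $r_n^{(2)}$ and in $r_n^{(3)}$, the summand indexed by $\gamma$ is a monomial with support $E(\gamma)$. In each sum these supports are distinct. Since the variance of $|H_{xy}|^2$ is at most $\epsilon S_{xy}$, and $w_\gamma \leq 1$, we find
\begin{equation*}
\nn{r_n^{(2)}}^2 \;\leq\; \epsilon\sum_{\gamma \in \cP_n} S_\gamma \;\leq\; \epsilon\,, \qquad \nn{r_n^{(3)}}^2 \;=\; \sum_{\gamma \in \cP_{n-1}} w_\gamma^2 S_\gamma \;\leq\; \beta_{n-1}\,.
\end{equation*}

Finally, the supports occurring in $r_n^{(1)}$, $r_n^{(2)}$, and $r_n^{(3)}$ have $n+1$, $n$, and $n-1$ edges respectively. For fixed $i$, orthogonality in $n$ thus follows from \eqref{orthogonality}.
\end{proof}

\subsection{Conclusion of the estimate}

By \eqref{def beta}, Theorem \ref{thm:comparison} is the case $\omega(u) = \epsilon u$ of the next proposition. Other choices of $\omega$ are used only in Section \ref{sec:longer}.

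\begin{proposition} \label{prop:comparison}
Let $\omega : [1,\infty) \to [\epsilon,\infty)$ be concave and nondecreasing, with $\beta_n \leq \omega(n+1)$ for all $n \geq 0$. Then for all $t \geq 0$ we have
\begin{equation*}
\sum_x \bigl|\varrho(t,x) - \rw(t,x)\bigr| \;\leq\; 8t\sqrt{\omega(1 + t)}\,.
\end{equation*}
\end{proposition}

\begin{proof}
We first compare the wave functions. By \eqref{ode} and Lemma \ref{lem:recursion}, the ansatz \eqref{ansatz} satisfies $\Psi(0) = \delta_0$ and
\begin{equation*}
2\ii\,\Psi' \;=\; \sum_{n \geq 0}\alpha_n(\psi_{n+1} + \psi_{n-1}) \;=\; H\Psi - R\,, \qquad R(t) \;:=\; \sum_{i = 1}^3\sum_{n \geq 0}\alpha_n(t)\, r_n^{(i)}\,.
\end{equation*}
Lemma \ref{lem:remainders}, followed by Jensen's inequality and Lemma \ref{lem:alpha} (i), yields
\begin{equation*}
\nn{R(s)} \;\leq\; (\sqrt 2 + 1 + 1)\biggl(\sum_{n \geq 0}|\alpha_n(s)|^2\,\omega(n+1)\biggr)^{1/2} \;\leq\; 4\sqrt{\omega(1 + s)}\,.
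\end{equation*}
Now $\frac{\dd}{\dd s}\bigl(\ee^{\ii sH/2}\Psi(s)\bigr) = \frac{\ii}{2}\ee^{\ii sH/2}R(s)$, and $\ee^{\ii sH/2}$ is unitary for every realization of $H$. Therefore
\begin{equation} \label{Duhamel}
\Delta \;:=\; \nn{\Psi(t) - \ee^{-\ii tH/2}\delta_0} \;\leq\; \frac12\int_0^t\dd s\;\nn{R(s)} \;\leq\; 2t\sqrt{\omega(1 + t)}\,.
\end{equation}

Next, we compare the densities. Applying \eqref{orthogonality} to the paths that end at $x$ gives
\begin{equation} \label{domination}
\widetilde\varrho(t,x) \;:=\; \E\,|\langle\delta_x, \Psi(t)\rangle|^2 \;=\; \sum_{n \geq 0}|\alpha_n(t)|^2\sum_{\gamma \in \cP_n :\, x_n = x} S_\gamma \;\leq\; \rw(t,x)\,.
\end{equation}
In particular $\nn{\Psi(t)} \leq 1$. From $\bigl||a|^2 - |b|^2\bigr| \leq |a - b|\,(|a| + |b|)$ and the Cauchy--Schwarz inequality we conclude that $\sum_x|\varrho - \widetilde\varrho| \leq 2\Delta$. Since $\varrho$ and $\rw$ both have total mass one, \eqref{domination} also gives
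\begin{equation*}
\sum_x|\rw - \widetilde\varrho| \;=\; 1 - \sum_x\widetilde\varrho \;=\; \sum_x(\varrho - \widetilde\varrho) \;\leq\; 2\Delta\,.
\end{equation*}
Hence $\sum_x|\varrho - \rw| \leq 4\Delta$, and the claim follows from \eqref{Duhamel}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:limit}

We return to the band matrices of Section \ref{sec:setup}, and abbreviate $\ell := W^{d\kappa}$. What remains is a central limit theorem for $\rw$. Let $Z$ be a centred Gaussian vector with covariance $\Sigma$, independent of $\lambda$. The right-hand side of \eqref{main} equals $\E\,\varphi(\sqrt{\lambda T}\,Z)$, and is in particular continuous in $T \geq 0$.

We begin with an observation on Riemann sums. Let $W \to \infty$ and $N/W \to \infty$. If the functions $g_W$ converge locally uniformly to a continuous function $g$, and $|g_W(x)| \leq C(1 + |x|^2)$, then
\begin{equation} \label{Riemann}
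W^{-d}\sum_{y \in \Lambda_N} f(y/W)\, g_W(y/W) \;\longrightarrow\; \int\dd x\; f(x)\, g(x)\,.
\end{equation}
To see this, write the left-hand side as the integral of the step function $\mathbf 1(\lfloor Wx\rfloor \in \Lambda_N)\,(fg_W)(\lfloor Wx\rfloor/W)$. It converges to $fg$ almost everywhere, and for $W \geq \sqrt d$ it is dominated by the integrable function $C\widetilde f(x)(1 + |x|^2)$.

Taking $g_W = 1$ shows that $M/W^d \to 1$. Thus, once $W$ and $N/W$ are large, we have $S_{xy} \leq CW^{-d}$, and \eqref{moments} implies \eqref{general} with
\begin{equation} \label{epsilon}
\epsilon \;=\; CW^{-d}\,.
\end{equation}

\begin{proposition} \label{prop:clt}
Let $\kappa, \delta > 0$. Then \eqref{main} holds with $\rw$ in place of $\varrho$, uniformly in $N \geq W^{1 + d\kappa/2 + \delta}$ and $0 \leq T \leq T_0$.
\end{proposition}

\begin{proof}
By compactness of $[0,T_0]$ and continuity of the limit, it suffices to consider a sequence of admissible $(W,N,T)$ with $W \to \infty$ and $T \to T_*$, and to prove convergence to $\E\,\varphi(\sqrt{\lambda T_*}\,Z)$.

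Let $B_1, B_2, \dots$ be independent steps in $\Z^d$, each obtained by picking $y \in \Lambda_N$ with probability $f(y/W)/M$ and multiplying it by a fair sign. Take $\nu := \nu_{\ell T}$ independent of the steps, and set $Y := B_1 + \cdots + B_\nu$. As $S$ is symmetric and translation invariant on the torus, $[Y]_N$ has law $\rw(\ell T, \cdot)$.

Fix $q \in \R^d$ and let $\chi := \E\exp\bigl(\ii q \cdot B_1/(W\sqrt\ell)\bigr)$, which is real. Using \eqref{Riemann} with $g_W(x) = \ell\bigl(1 - \cos(q \cdot x/\sqrt\ell)\bigr)$, we find $\ell(1 - \chi) \to q \cdot \Sigma q/2$. Hence $0 < \chi \leq 1$ for large $W$, and $\ell\log\chi \to -q \cdot \Sigma q/2$. By Lemma \ref{lem:alpha} (ii),
\begin{equation*}
\E\exp\biggl(\frac{\ii q \cdot Y}{W\sqrt\ell}\biggr) \;=\; \E\exp\Bigl(\frac{\nu}{\ell}\;\ell\log\chi\Bigr) \;\longrightarrow\; \E\exp\Bigl(-\frac{\lambda T_*}{2}\, q \cdot \Sigma q\Bigr)\,.
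\end{equation*}
Thus $Y/(W\sqrt\ell) \to \sqrt{\lambda T_*}\,Z$ in distribution. Since $N/(W\sqrt\ell) \to \infty$, this also shows that $\P([Y]_N \neq Y) \to 0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:comparison} and \eqref{epsilon}, replacing $\varrho$ with $\rw$ changes the sum in \eqref{main} by at most
\begin{equation*}
C\lVert\varphi\rVert_\infty\,\ell^{3/2}\, W^{-d/2} \;=\; C\lVert\varphi\rVert_\infty\, W^{d(3\kappa - 1)/2}\,,
\end{equation*}
uniformly in $N \geq W^{1 + d/6}$ and $0 \leq T \leq T_0$. This tends to zero since $\kappa < 1/3$. Now apply Proposition \ref{prop:clt} with $\delta = d/6 - d\kappa/2 > 0$.
\end{proof}

\section{Proof of Theorem \ref{thm:longer}} \label{sec:longer}

The bound \eqref{def beta} ignores that the walk is unlikely to return to a site that it left long ago. We improve it using the following standard estimate, whose proof we include for completeness.

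\begin{lemma} \label{lem:return}
If $W$ and $N/W$ are large enough, then for all $k \geq 1$ we have
\begin{equation*}
(S^k)_{00} \;\leq\; C\bigl(W^{-d}k^{-d/2} + N^{-d}\bigr)\,.
\end{equation*}
\end{lemma}

\begin{proof}
For $p \in \frac{2\pi}{N}\Lambda_N$ set $\widehat S(p) := \sum_y S_{y0}\,\ee^{\ii p \cdot y}$. The function $f$ is positive at some point of continuity. Hence $S_{y0} \geq cW^{-d}$ on a cube of $m^d$ points of $\Lambda_N$, for some integer $m \geq \max\{2, cW\}$. Splitting off this uniform part gives
\begin{equation*}
|\widehat S(p)| \;\leq\; 1 - c\biggl(1 - \prod_{i = 1}^d|D(p_i)|\biggr)\,, \qquad D(u) \;:=\; \frac1m\sum_{j = 1}^m\ee^{\ii ju}\,.
\end{equation*}
For $|u| \leq \pi/m$ we have
\begin{equation*}
1 - |D(u)|^2 \;=\; \frac{1}{m^2}\sum_{j,j' = 1}^m\bigl(1 - \cos((j - j')u)\bigr) \;\geq\; cm^2u^2\,,
\end{equation*}
while for $\pi/m \leq |u| \leq \pi$ we have $|D(u)| \leq \bigl(m\sin\frac{\pi}{2m}\bigr)^{-1} \leq 2^{-1/2}$. Applying this to a coordinate of $p$ of largest modulus, we get
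\begin{equation*}
|\widehat S(p)| \;\leq\; \exp\bigl(-c\min\{1, W^2|p|^2\}\bigr)\,.
\end{equation*}
Moreover, $N^{-d}\sum_p|\widehat S(p)|^2 = \sum_y S_{y0}^2 \leq CW^{-d}$. For $k \geq 2$ we separate $|p| \leq 1/W$ from $|p| > 1/W$ and obtain
\begin{align*}
(S^k)_{00} \;=\; N^{-d}\sum_p\widehat S(p)^k &\;\leq\; N^{-d}\sum_p\ee^{-ckW^2|p|^2} + C\ee^{-c(k-2)}W^{-d}
\\
&\;\leq\; \biggl(\frac1N + \frac{C}{W\sqrt k}\biggr)^d + C\ee^{-ck}W^{-d}\,.
\end{align*}
This proves the claim for $k \geq 2$. For $k = 1$ it follows from $S_{00} \leq CW^{-d}$.
\end{proof}

A self-intersection at step $n+1$ is a return to the site visited $k$ steps earlier, for some $1 \leq k \leq n+1$. By translation invariance, $\beta_n \leq \sum_{k = 1}^{n+1}(S^k)_{00}$. Lemma \ref{lem:return} and \eqref{epsilon} therefore show that Proposition \ref{prop:comparison} applies with
\begin{equation*}
\omega(u) \;:=\; C\bigl(W^{-d}h(u) + N^{-d}u\bigr)\,, \qquad h(u) \;:=\;
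\begin{cases}
\sqrt u & \text{if } d = 1\\
1 + \log u & \text{if } d \geq 2\,.
\end{cases}
\end{equation*}
Recall that $\ell = W^{d\kappa}$. Since $N \geq W\sqrt\ell$, we have $N^{-d}\ell \leq W^{-d}\ell^{1 - d/2} \leq W^{-d}h(\ell)$. Consequently, for $0 \leq T \leq T_0$,
\begin{equation*}
\sum_x\bigl|\varrho(\ell T, x) - \rw(\ell T, x)\bigr| \;\leq\; C\bigl(\ell^2\, h(\ell)\, W^{-d}\bigr)^{1/2}\,.
\end{equation*}
The right-hand side tends to zero if $d = 1$ and $\kappa < 2/5$, or if $d \geq 2$ and $\kappa < 1/2$. Theorem \ref{thm:longer} now follows from Proposition \ref{prop:clt}. \qed

\end{document}
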